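\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcU}{\mathcal{U}}

\title[Binary homogeneous structures without order]
{Binary homogeneous structures without the strict order property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mcM$ be a binary homogeneous structure which is primitive over every finite set.
We prove that either a partial order is definable on some 1-type, or $\mcM$ satisfies an independence theorem for
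all cycles of length at least $n$, where $n$ depends only on the number of 2-types.
In particular, for these structures $\SOP_n$ implies the strict order property.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
We show that, for binary homogeneous structures which are primitive over all finite sets, the absence of a definable
order is enough for a structure theory and for a substitute for the independence theorem of simple theories.
We first fix the terminology and describe earlier work.

A countably infinite structure with a finite relational vocabulary is {\em homogeneous} if all isomorphisms between its
finite substructures extend to automorphisms. It is {\em binary} if no relation symbol has arity above two.
The survey \cite{Mac11} gives an overview of the subject.
We call $\mcM$ {\em hereditarily primitive} if, for every finite $F \subseteq M$ and $a \in M \sm F$, the set of
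realizations of $\tp(a/F)$ is infinite and carries no nontrivial $F$-definable equivalence relation.
This holds whenever $\mcM$ has trivial algebraic closure and weak elimination of imaginaries.
Examples are the Rado graph, Henson's graphs, his $2^{\aleph_0}$ directed graphs,
the Urysohn spaces with distances $0, 1, \ldots, \delta$, and $(\mathbb{Q}, <)$.

The general theory of homogeneous structures has followed Shelah's dividing lines.
The stable ones are described by the work of Lachlan and others, see \cite{Lach97}.
Koponen \cite{Kop17}, building on Aranda L\'{o}pez \cite{AL}, proved that a binary primitive simple homogeneous structure
is a random structure. In \cite{Kop18} she described all binary simple homogeneous structures by their $\es$-definable
equivalence relations and by extension properties, which come from the independence theorem.
Baldwin, Freitag and Mutchnik \cite{BFM} then answered several of her questions: in any arity, a simple homogeneous
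structure is supersimple of finite rank and 1-based.

Many of the known binary homogeneous structures are not simple, and the independence theorem already fails in the generic
triangle-free graph. Passing to $\mathrm{NSOP}_1$ does not help, since binary $\mathrm{NSOP}_1$ theories are simple \cite{KRS}.
Higher in Shelah's hierarchy $\SOP_3, \SOP_4, \ldots$ \cite{She96}, the results closest to ours
assume that an amalgamation procedure is given in advance.
Structures with free amalgamation do not have $\SOP_4$ \cite{Con-free}.
Generalized Urysohn spaces do not have the strict order property, and their place in the hierarchy can be read off from
the distance monoid \cite{CW, Con-metric}.
Here nothing is assumed about how amalgams are formed, and there may be infinitely many minimal forbidden substructures.

By a {\em colour} we mean the type over $\es$ of a pair of distinct elements.

\medskip
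\noindent
{\bf Main results} (Theorems~\ref{dismantling theorem}, \ref{extension theorem} and~\ref{main theorem}).
{\em Suppose that $\mcM$ is binary, homogeneous and hereditarily primitive, with $q$ colours.
Let $d = (q+1)^{q2^q}$ and $n = 2d+2$. The following are equivalent.
\begin{itemize}
\item[(a)] $\mcM$ does not have the strict order property.

\item[(b)] {\rm No order on points:} For no finite $F \subseteq M$ is there a nonempty $F$-definable strict partial order on
the realizations of a complete 1-type over $F$.

\item[(c)] {\rm Dismantling:} Over every finite $F \subseteq M$, the colours between two disjoint sets can be reduced
to a single colour for each pair of 1-types over $F$ in $d$ steps, each of which can be carried out one element at a time
(Definition~\ref{definition of dismantling}).

\item[(d)] {\rm Extension property:} Over every finite $F \subseteq M$, every compatible system of complete types of
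disjoint tuples, indexed by the edges of a finite hypergraph with no cycle shorter than $n$, is realized in $\mcM$
(Definition~\ref{definition of extension problem}).

\item[(e)] $\mcM$ does not have $\SOP_n$.

\item[(f)] {\rm Finite submodels:} If $\varphi$ is quantifier-free, with parameters, and
$\mcM \models \forall x \exists \bar{y} \varphi(x, \bar{y})$, where $x$ is a single variable,
then this sentence holds in a finite substructure of $\mcM$.
\end{itemize}
}

\medskip
Condition (d) for triangles is the independence theorem over finite sets, with disjointness as independence.
So the result says that an order is the only thing that can prevent the independence theorem from holding for long cycles.
It is essential that $n$ depends neither on $F$ nor on the lengths of the tuples. This uniformity gives (e), and hence shows
that in this class a structure with $\SOP_m$ for all $m$ has the strict order property.
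The number $n$ must depend on $q$, and the statement fails for infinite binary vocabularies (Section~\ref{Examples}).
We have not tried to optimize the bound.

The idea of dismantling is borrowed from graph theory. Brightwell and Winkler \cite{BW} showed that a finite graph can be
folded down to a point exactly when homomorphisms into it can be glued at a bounded distance, and \cite{BBDL} extends this to
finite relational structures. Our passage from (c) to (d) is an argument of that kind.
The main work is to derive (c) from (b).

The results leave several things open. They say nothing about structures with nontrivial definable equivalence relations,
so they do not contain the results of \cite{Kop18}. We expect that for such binary structures, too, the absence of the
strict order property excludes some $\SOP_n$, but we do not prove it.
Condition (f) is only a fragment of the finite submodel property. The full property has recently been proved for
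structures with free amalgamation \cite{Free}, and we do not know whether it follows from (a).
The proofs use binarity throughout. In arity four even the Ramsey expansion conjecture and Thomas' conjecture have
turned out to be false \cite{BHK, CFKP}.

The article is organized as follows. Section~\ref{Preliminaries} contains notation and basic facts.
In Section~\ref{The main technical lemma} we prove that a change of one colour can force only boundedly long chains of further changes.
Section~\ref{Dismantling} derives (c) from this, and Section~\ref{Extension properties} proves the remaining implications.
Section~\ref{Examples} gives examples.

\section{Preliminaries}\label{Preliminaries}

\subsection{Notation and terminology}

Throughout, $\mcM$ is binary and homogeneous with universe $M$.
Thus $\mcM$ is $\omega$-categorical and $\omega$-saturated and eliminates quantifiers.
For finite $K \subseteq M$, a relation is $K$-definable if and only if it is invariant under the automorphisms that fix $K$
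pointwise. See \cite[Chapter~7]{Hod} for these facts, which are used without comment.
We write $\bar{a} \equiv_K \bar{b}$ for $\tp(\bar{a}/K) = \tp(\bar{b}/K)$.
An {\em orbit over $K$} is a set $O(a/K) = \{b \in M : b \equiv_K a\}$ with $a \notin K$.

For distinct $a, b \in M$, the {\em colour} of $(a,b)$ is $c(a,b) = \tp(a,b)$.
Note that it determines $\tp(a)$ and $\tp(b)$.
The set of colours is $\Lambda$, and $q = |\Lambda|$.
If $\sigma = c(a,b)$ then $\sigma^* = c(b,a)$, and $A^* = \{\sigma^* : \sigma \in A\}$ for $A \subseteq \Lambda$.
Since $\mcM$ is binary, the type of a tuple of two or more distinct elements is determined by the colours of its pairs.
In particular, if $a \equiv_K b$ and $a \equiv_{K'} b$, then $a \equiv_{K \cup K'} b$.

\subsection{Order properties}

A structure has the {\em strict order property} if, in some model of its theory, a definable partial order on tuples has an infinite chain.
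For $m \geq 3$, it has $\SOP_m$ if, in some such model, there are a formula $\varphi(\bar{x}, \bar{y})$ and tuples $\bar{a}_i$, $i < \omega$,
such that $\varphi(\bar{a}_i, \bar{a}_j)$ holds for all $i < j$, while the directed graph defined by $\varphi$ has no closed walk of length $m$.
Parameters are allowed in both definitions. The strict order property clearly implies every $\SOP_m$.
We call $\mcM$ {\em order-free} if it satisfies condition (b) of the main results.

\subsection{Hereditarily primitive structures}

Recall that $\mcM$ is hereditarily primitive if every orbit over a finite set $K$ is infinite, and the only $K$-definable equivalence
relations on it are equality and the relation with one class.

\begin{rem}\label{remark on imaginaries}
Suppose that $\acl(K) = K$ for all $K \subseteq M$ and that $\mcM$ weakly eliminates imaginaries. Then $\mcM$ is hereditarily primitive.
Indeed, let the imaginary $e$ code the class of $a$ for a $K$-definable equivalence relation on $O(a/K)$.
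There is a finite $B \subseteq M \cap \acl(e) \subseteq K \cup \{a\}$ with $e \in \dcl(B)$.
If $a \notin B$, there is only one class. If $a \in B$, the class is finite, so it lies in $\acl(K \cup \{a\})$ and equals $\{a\}$.
\end{rem}

\noindent
{\bf \em From here to the end of Section~\ref{Extension properties}, $\mcM$ is hereditarily primitive.}
Since all orbits are infinite, we get the following by moving one element at a time.

\begin{fact}\label{disjointness}
If $K, D \subseteq M$ are finite and the tuple $\bar{a}$ is disjoint from $K$, then some $\bar{b} \equiv_K \bar{a}$ is disjoint from $D$.
\end{fact}

\begin{lem}\label{connectivity}
Suppose that $\mcM$ is order-free and that $O$ is an orbit over a finite set $K$.
Every $K$-definable preorder on $O$ is either equality or $O^2$.
Hence, if $E$ is a nonempty irreflexive $K$-definable relation on $O$, there is a directed $E$-walk from any element of $O$ to any other.
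\end{lem}

\noindent
{\bf Proof.}
The strict part of the preorder is empty, so the preorder is an equivalence relation, and therefore trivial.
Apply this to the reflexive transitive closure of $E$.
\hfill $\square$

\medskip
Let $e \in M$. As $K$ ranges over the finite subsets of $M \sm \{e\}$, the sets
$\{c(e,e') : e' \neq e, \ e' \equiv_K e\}$ form a downward directed family of nonempty subsets of the finite set $\Lambda$.
So some colour belongs to all of them. We fix one such colour $\tau_p$ for each 1-type $p = \tp(e)$.

\begin{defin}
Let $K \subseteq M \sm \{e\}$ be finite. A {\em twin of $e$ over $K$} is an element $e' \neq e$ such that
$e' \equiv_K e$ and $c(e,e') = \tau_{\tp(e)}$.
\end{defin}

\noindent
Twins of $e$ over $K$ always exist, and by binarity they form a single orbit over $K \cup \{e\}$.

\section{The main technical lemma}\label{The main technical lemma}

\noindent
{\bf \em In this section and the next, $\mcM$ is order-free.}

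\begin{defin}\label{definition of flip}
A {\em flip} is a pair $(\sigma, A)$ with $\sigma \in \Lambda$ and $\es \neq A \subseteq \Lambda \sm \{\sigma\}$.
For flips $(\sigma, A)$ and $(\sigma', A')$ we write $(\sigma, A) \to (\sigma', A')$ if there are distinct $e, x, y \in M$
and a finite $K \subseteq M \sm \{e,x,y\}$ such that $c(e,x) = \sigma$, $c(e,y) = \sigma'$ and
\begin{equation}\label{image set}
A' = \{ c(e',y) : \ e' \notin \{x,y\} \text{ is a twin of $e$ over $K$ and } c(e',x) \in A \}.
\end{equation}
\end{defin}

\begin{rem}
(The intuition behind Lemma~\ref{no cycles}.)
Think of replacing $e$ by a twin in order to change its colour to $x$ from $\sigma$ to a colour in $A$.
The arrow says that, if the colours to $K$ are kept, then the colour to $y$ has to change as well.
In $(\mathbb{Q}, <)$ this can go on forever, since $e$ cannot pass $x$ without passing the points in between.
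In general the sets $K$ differ from one arrow to the next, so a long sequence of arrows does not directly give a definable order.
We therefore fix one pair $(e, e')$ which makes all the changes at once, and close the sequence into a cycle over this pair.
Then only finitely many parameters are involved, and $e'$ shows that they still permit the changes.
\end{rem}

\begin{lem}\label{no cycles}
The relation $\to$ has no directed cycles (and no loops).
\end{lem}

\noindent
{\bf Proof.}
Suppose that $(\sigma_i, A_i) \to (\sigma_{i+1}, A_{i+1})$ for all $i \in \mathbb{Z}/k\mathbb{Z}$, where $k \geq 1$.
All the colours $\sigma_i$ give the same 1-type to their first coordinate.
Fix $e$ of this type and a twin $e'$ of $e$ over $\es$.
Call $(x,i)$ {\em marked} if $x \notin \{e,e'\}$, $c(e,x) = \sigma_i$ and $c(e',x) \in A_i$.
For marked pairs, write $(x,i) \Rightarrow (y,i+1)$ if $x \neq y$ and there is a finite $K$ such that
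$e'$ is a twin of $e$ over $K$ and
\begin{equation}\label{implication}
\text{every twin $z \notin \{x,y\}$ of $e$ over $K$ with $c(z,x) \in A_i$ has $c(z,y) \in A_{i+1}$.}
\end{equation}

Every marked $(y,i+1)$ has a predecessor under $\Rightarrow$.
To see this, take $e_1, x_1, y_1, K_1$ witnessing $(\sigma_i, A_i) \to (\sigma_{i+1}, A_{i+1})$.
By~(\ref{image set}) there is a twin $e'_1$ of $e_1$ over $K_1$ with $c(e'_1,x_1) \in A_i$ and $c(e'_1,y_1) = c(e',y)$.
The triples $(e_1,e'_1,y_1)$ and $(e,e',y)$ have the same colours, so some automorphism maps the first to the second.
If $x$ is the image of $x_1$, then $(x,i) \Rightarrow (y,i+1)$.

Marked pairs exist, again by~(\ref{image set}), so there are arbitrarily long $\Rightarrow$-chains.
There are only finitely many orbits over $\{e,e'\}$. Hence, for some $i$ and some such orbit $O$, the relation
``a chain of positive length leads from $(x,i)$ to $(y,i)$'' is nonempty on $O$.
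It is transitive and $\{e,e'\}$-definable. By Lemma~\ref{connectivity} its union with equality is equality or $O^2$,
and in both cases it relates some element to itself. So we have a chain
\[
(x_0, i) \Rightarrow (x_1, i+1) \Rightarrow \cdots \Rightarrow (x_m, i) \quad \text{ with } m > 0 \text{ and } x_m = x_0.
\]
Let $K$ be the union of sets witnessing its steps. Then $e'$ is a twin of $e$ over $K$.
No $x_j$ belongs to $K$, because $c(e,x_j) \neq c(e',x_j)$.

Let $H = K \cup \{e\}$ and $X = O(x_0/H)$, and let $Z = O(e'/H)$, which is the set of twins of $e$ over $K$.
For $u, v \in X$, put $u \preccurlyeq v$ if all but finitely many $z \in Z$ with $c(z,u) \in A_i$ satisfy $c(z,v) \in A_i$.
This is an $H$-definable preorder. If $u \preccurlyeq v$, then there are in fact no exceptions $z \notin \{u,v\}$,
since an exception would have infinitely many conjugates over $H \cup \{u,v\}$.

As $x_0 \notin H \cup \{x_{m-1}\}$, there is $x' \neq x_0$ with the same type as $x_0$ over $H \cup \{x_{m-1}\}$.
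Statement~(\ref{implication}) for the last step of the chain remains true when $x_m$ is replaced by $x'$.
Composing the implications along the chain, we get $x_0 \preccurlyeq x'$.
By Lemma~\ref{connectivity}, $\preccurlyeq$ is all of $X^2$.

Since $c(e',x_0) \in A_i$, it follows that $c(e',u) \in A_i$ for all $u \in X \sm \{e'\}$.
As $Z$ is an orbit over $H$, we get $c(z,u) \in A_i$ for all $z \in Z$ and $u \in X \sm \{z\}$.
But a twin $z$ of $e$ over $K \cup \{x_0\}$ belongs to $Z$ and has $c(z,x_0) = \sigma_i \notin A_i$, a contradiction.
\hfill $\square$

\begin{defin}
The {\em rank} of a flip is the greatest length of a $\to$-path that starts at it.
\end{defin}

\noindent
By Lemma~\ref{no cycles} the rank strictly decreases along $\to$, and it is less than $q2^q$.

\section{Dismantling}\label{Dismantling}

\noindent
{\bf \em In this section we fix a finite set $F \subseteq M$.}

\subsection{Cuts and retractions}

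The {\em kind} of a pair $(a,b)$ of distinct elements of $M \sm F$ is $(\tp(a/F), \tp(b/F))$.
There are finitely many kinds, but their number depends on $F$.
Let $\Lambda_\kappa$ be the set of colours of pairs of kind $\kappa$.
The kind and the colour of a pair together determine its type over $F$.

A {\em cut} is a pair $(L,R)$ of disjoint finite subsets of $M \sm F$.
The {\em row} of $e \in L$ is $\{e\} \times R$.
A {\em recolouring} of the cut gives each $(a,b) \in L \times R$ a colour from $\Lambda_\kappa$, where $\kappa$ is the kind of $(a,b)$,
gives $(b,a)$ the reversed colour, and leaves all other pairs in $F \cup L \cup R$ unchanged.
It is {\em realizable} if the resulting structure embeds in $\mcM$.
By homogeneity the embedding can then be taken to be the identity on any subset in which no colour was changed.
We always let it fix $F$. To {\em apply} a realizable recolouring is to pass to the image of such an embedding.

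\begin{defin}\label{definition of dismantling}
(i) A {\em retraction} is a family $\rho$ of idempotent maps $\rho_\kappa : \Lambda_\kappa \to \Lambda_\kappa$, one for each kind,
such that in every cut the recolouring of all of $L \times R$ by these maps is realizable.
We write $P_\kappa(\rho)$ for the image of $\rho_\kappa$.
A {\em $\rho$-cut} is a cut in which each pair in $L \times R$ of kind $\kappa$ has its colour in $P_\kappa(\rho)$.

(ii) A {\em row map} of $\rho$ is a family $\psi$ of idempotent maps $\psi_\kappa : P_\kappa(\rho) \to P_\kappa(\rho)$
such that, in every $\rho$-cut, the recolouring of any single row by these maps is realizable.
By treating the rows one after another, we can then apply $\psi$ to any set of rows.
In particular $\psi\rho = (\psi_\kappa \circ \rho_\kappa)_\kappa$ is a retraction.

(iii) A {\em dismantling over $F$ of length $d$} is a sequence of retractions $\rho^0, \ldots, \rho^d$ such that
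$\rho^0$ is the identity, each $\rho^{t+1}$ is $\psi\rho^t$ for some row map $\psi$ of $\rho^t$, and $|P_\kappa(\rho^d)| = 1$ for all $\kappa$.
\end{defin}

\begin{theor}\label{dismantling theorem}
There is a dismantling over $F$ of length $d = (q+1)^{q2^q}$.
\end{theor}

\noindent
The proof occupies the rest of the section. It uses the rank twice, first for twins of elements of $L$ and then for twins of elements of $R$.
We begin by showing that a colour which can be changed can be changed by passing to a twin.

\begin{lem}\label{changing by a twin}
Let $(L,R)$ be a $\rho$-cut, and let $(e,x) \in L \times R$ have kind $\kappa$ and colour $\sigma$.
Put $A = P_\kappa(\rho) \sm \{\sigma\}$ and $K = (F \cup L \cup R) \sm \{e,x\}$.
Suppose that recolouring only $(e,x)$, by some colour in $A$, is realizable.
Then $e$ has a twin $e' \neq x$ over $K$ with $c(e',x) \in A$, and $x$ has a twin $x' \neq e$ over $K$ with $c(e,x') \in A$.
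\end{lem}

\noindent
{\bf Proof.}
By symmetry it is enough to find $e'$.
There is $f \equiv_K e$ with $f \neq x$ and $c(f,x) \in A$.
By Lemma~\ref{connectivity} there are $e = e_0, e_1, \ldots, e_m = f$ such that each $e_{i+1}$ is a twin of $e_i$ over $K$.
By Fact~\ref{disjointness} we may assume that no $e_i$ equals $x$.
For some $i$ we have $\rho_\kappa(c(e_i,x)) = \sigma$ and $\rho_\kappa(c(e_{i+1},x)) \in A$.
Apply $\rho$ to the cut $((L \sm \{e\}) \cup \{e_i, e_{i+1}\}, R)$.
Only $(e_i,x)$ and $(e_{i+1},x)$ can change colour, and afterwards $e_i$ has the type of $e$ over $K \cup \{x\}$.
So we may take $e$ as the image of $e_i$, and the image of $e_{i+1}$ is the required twin.
\hfill $\square$

\subsection{One step}

\begin{defin}
A kind $\kappa$ is {\em loose} for $\rho$ if there is $\sigma \in P_\kappa(\rho)$ with the following property.
In every $\rho$-cut of the form $(L, \{x\})$, each single pair of kind $\kappa$ and colour $\sigma$ has a realizable recolouring
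by some other colour in $P_\kappa(\rho)$.
\end{defin}

\noindent
Looseness only concerns cuts with one element on the right. The next lemma turns it into a statement about all cuts.

\begin{lem}\label{one step}
Every retraction $\rho$ has a row map $\psi$ such that $P_\kappa(\psi\rho) \neq P_\kappa(\rho)$ for every kind $\kappa$ which is loose for $\rho$.
\end{lem}

\noindent
{\bf Proof.}
The identity is a row map. Choose a row map $\psi$ for which $\sum_\kappa |P_\kappa(\psi\rho)|$ is least, and let $\pi = \psi\rho$.
Call a flip $(\sigma, A)$ {\em robust at $\kappa$} if
\begin{itemize}
\item[(R1)] $\sigma \in P_\kappa(\pi)$, $A \subseteq \Lambda_\kappa$ and $\pi_\kappa(A) \subseteq A$, and
\item[(R2)] whenever $(L,\{x\})$ is a $\rho$-cut, $e \in L$, and $(e,x)$ has kind $\kappa$ and colour $\sigma$,
there is a twin $e' \neq x$ of $e$ over $(F \cup L) \sm \{e\}$ with $c(e',x) \in A$.
\end{itemize}
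Suppose that $\kappa$ is loose, witnessed by $\sigma$, and that $P_\kappa(\pi) = P_\kappa(\rho)$.
Then $(\sigma, P_\kappa(\rho) \sm \{\sigma\})$ is robust at $\kappa$, by Lemma~\ref{changing by a twin}.
So it suffices to prove that no flip is robust at any kind.
Suppose otherwise, and choose $\kappa$ and a flip $(\sigma, A)$, robust at $\kappa$, so that the rank is as small as possible.

Call $(L,R,e,x)$ {\em admissible} if $(L,R)$ is a $\rho$-cut, $(e,x) \in L \times R$ has kind $\kappa$ and colour $\sigma$,
and $(\{e\},R)$ is a $\pi$-cut.

\medskip
\noindent
{\bf Claim.} {\em If $(L,R,e,x)$ is admissible, then $e$ has a twin $e' \neq x$ over $(F \cup L \cup R) \sm \{e,x\}$ with $c(e',x) \in A$.}

\medskip
\noindent
{\bf Proof of the claim.}
We use induction on $|R|$, for all $L$ at once. The case $|R| = 1$ is (R2).
Otherwise choose $y \in R \sm \{x\}$, and let $(e,y)$ have kind $\kappa'$ and colour $\sigma'$.
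Let $K = (F \cup L \cup R) \sm \{e,x,y\}$ and define $A'$ by~(\ref{image set}).
The induction hypothesis and Fact~\ref{disjointness} show that $A' \neq \es$.
If $\sigma' \in A'$ we are done, so assume that $\sigma' \notin A'$.
Then $(\sigma, A) \to (\sigma', A')$. We show that $(\sigma', A')$ is robust at $\kappa'$, which contradicts the minimality of the rank.

For (R1), note that $\sigma' \in P_{\kappa'}(\pi)$ by admissibility, and that $A' \subseteq \Lambda_{\kappa'}$ since $F \subseteq K$.
Let $e' \notin \{x,y\}$ be a twin of $e$ over $K$ with $c(e',x) \in A$.
Apply $\rho$ to the cut $(L \cup \{e'\}, R)$ and then apply $\psi$ to the row of $e'$.
On $R \sm \{x,y\}$ the row of $e'$ agrees with the row of $e$, which $\pi$ fixes. So only $(e',x)$ and $(e',y)$ can change.
We obtain a twin of $e$ over $K$ whose colour to $x$ is $\pi_\kappa(c(e',x)) \in A$ and whose colour to $y$ is $\pi_{\kappa'}(c(e',y))$.
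Hence $\pi_{\kappa'}(A') \subseteq A'$.

For (R2), consider a $\rho$-cut with one element on the right and with a specified pair of kind $\kappa'$ and colour $\sigma'$.
By homogeneity and Fact~\ref{disjointness} we may assume that the pair is $(e,y)$ and that the cut is $(L', \{y\})$,
where $L' \cap (L \cup R) = \{e\}$.
Applying $\rho$ to $(L \cup L', R)$ changes no colour inside $F \cup L \cup R$ or inside $F \cup L' \cup \{y\}$.
So we may also assume that $(L \cup L', R)$ is a $\rho$-cut.
Now $(L \cup L', R \sm \{y\}, e, x)$ is admissible.
By the induction hypothesis, $e$ has a twin $e'$ over $K \cup (L' \sm \{e\})$ with $c(e',x) \in A$, and we can choose $e' \neq y$.
By~(\ref{image set}), $c(e',y) \in A'$, as (R2) requires.
\hfill $\square$

\medskip
Next we show that there is one colour $\alpha \in P_\kappa(\pi) \sm \{\sigma\}$ such that, in every admissible $(L,R,e,x)$,
recolouring only $(e,x)$ by $\alpha$ is realizable.
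If not, choose an admissible counterexample $(L_\alpha, R_\alpha, e, x)$ for each such $\alpha$.
We may assume that they share $e$ and $x$ and are otherwise disjoint.
Let $L = \{e\} \cup \bigcup_\alpha L_\alpha$ and $R = \{x\} \cup \bigcup_\alpha R_\alpha$.
Applying $\rho$ to $(L,R)$ changes none of the counterexamples, and hence nothing in the row of $e$.
So we may assume that $(L,R,e,x)$ is admissible.
Take $e'$ as in the claim. Apply $\rho$ to $((L \sm \{e\}) \cup \{e'\}, R)$, and then $\psi$ to the row of $e'$.
This realizes the recolouring of $(e,x)$ by $\alpha = \pi_\kappa(c(e',x))$, which lies in $A \cap P_\kappa(\pi)$.
That contradicts the choice of $(L_\alpha, R_\alpha, e, x)$.

So $\alpha$ exists. Let $\psi'$ agree with $\psi$, except that $\psi'_\kappa$ takes the value $\alpha$ wherever $\psi_\kappa$ takes the value $\sigma$.
These maps are idempotent. To apply $\psi'$ to a row of a $\rho$-cut, first apply $\psi$, and then recolour by $\alpha$, one at a time,
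the pairs in that row of kind $\kappa$ and colour $\sigma$. Each of these changes takes place in an admissible configuration.
Thus $\psi'$ is a row map with a smaller image, contrary to the choice of $\psi$.
\hfill $\square$

\subsection{The number of steps}

Let $\rho^0$ be the identity and let $\rho^{t+1} = \psi^t\rho^t$, where $\psi^t$ is given by Lemma~\ref{one step} for $\rho^t$.
Write $P^t_\kappa = P_\kappa(\rho^t)$. These sets decrease with $t$.
If $s \geq t$ and $P^s_\kappa = P^t_\kappa$, then $\rho^s_\kappa = \rho^t_\kappa$, because a surjective idempotent map is the identity.
We must exclude that the kinds, whose number is not bounded in terms of $q$, lose their colours one after another.

\begin{defin}
The kind $\kappa$ {\em carries $(\sigma, A)$ at time $t$} if
\begin{itemize}
\item[(C1)] $\sigma \in P^t_\kappa$, $A \subseteq \Lambda_\kappa \sm \{\sigma\}$ and $\rho^t_\kappa(A) \subseteq A$, and
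\item[(C2)] for some (equivalently, every) pair $(a,b)$ of kind $\kappa$ and colour $\sigma$, there is a twin $b' \neq a$ of $b$ over $F$ with $c(a,b') \in A$.
\end{itemize}
The {\em height} of such a pair $(\sigma, A)$ is the rank of the flip $(\sigma^*, A^*)$.
\end{defin}

\begin{lem}\label{waiting time}
Let $T_r = (q+1)^r$. If $\kappa$ carries a pair of height at most $r$ at time $t$, then $P^{t+T_r}_\kappa \neq P^t_\kappa$.
\end{lem}

\noindent
{\bf Proof.}
We use induction on $r$. Let the pair be $(\sigma, A)$, let $u = t + T_r - 1$, and suppose that $P^{u+1}_\kappa = P^t_\kappa$.
Then $\rho^s_\kappa = \rho^t_\kappa$ for $t \leq s \leq u$, and $\kappa$ is not loose for $\rho^u$.
So there are a $\rho^u$-cut $(L, \{b\})$ and $a \in L$ such that $(a,b)$ has kind $\kappa$ and colour $\sigma$,
and cannot be recoloured on its own by any other colour in $P^u_\kappa$.

The element $b$ has no twin $b' \neq a$ over $(F \cup L) \sm \{a\}$ with $c(a,b') \in A$.
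Otherwise, applying $\rho^u$ to $(L, \{b'\})$ would give such a recolouring, by (C1).
By (C2), $b$ does have such a twin over $F$.
Let $K$ be maximal with $F \subseteq K \subseteq (F \cup L) \sm \{a\}$ such that $b$ has such a twin over $K$.
Choose $y \in L \sm (K \cup \{a\})$, let $(y,b)$ have kind $\kappa'$ and colour $\sigma'$, and put
\[
A' = \{ c(y,b') : \ b' \notin \{a,y\} \text{ is a twin of $b$ over $K$ and } c(a,b') \in A \}.
\]
Then $A' \neq \es$ by Fact~\ref{disjointness}, and $\sigma' \notin A'$ by the maximality of $K$.
So $(\sigma^*, A^*) \to ((\sigma')^*, (A')^*)$. In particular $r > 0$, which settles the case $r = 0$.

We claim that $\kappa'$ carries $(\sigma', A')$ at every time $s$ with $t \leq s \leq u$.
Condition (C2) holds since $F \subseteq K$. Also $(L,\{b\})$ is a $\rho^s$-cut, so $\sigma' \in P^s_{\kappa'}$.
Given $b'$ as in the definition of $A'$, apply $\rho^s$ to the cut $((K \sm F) \cup \{a,y\}, \{b,b'\})$.
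Only $(a,b')$ and $(y,b')$ can change, and the colour of $(a,b')$ stays in $A$ because $\rho^s_\kappa = \rho^t_\kappa$.
Hence $\rho^s_{\kappa'}(c(y,b')) \in A'$, and (C1) follows.

The height of $(\sigma', A')$ is at most $r-1$.
The times $t + jT_{r-1}$, for $0 \leq j < q$, lie between $t$ and $u$, so the induction hypothesis applies at each of them.
It follows that the sets $P^{t+jT_{r-1}}_{\kappa'}$, $0 \leq j \leq q$, are strictly decreasing.
This is impossible, as they are nonempty and have at most $q$ elements.
\hfill $\square$

\medskip
\noindent
{\bf Proof of Theorem~\ref{dismantling theorem}.}
Suppose that $|P^t_\kappa| > 1$ and $\sigma \in P^t_\kappa$.
Lemma~\ref{changing by a twin}, applied to a cut consisting of one pair, shows that $\kappa$ carries
$(\sigma, P^t_\kappa \sm \{\sigma\})$ at time $t$. The height of this pair is at most $r = q2^q - 1$.
By Lemma~\ref{waiting time}, every kind with more than one colour therefore loses a colour in any $T_r$ consecutive steps.
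Since $(q-1)T_r \leq d$, all $P^d_\kappa$ are singletons.
\hfill $\square$

\begin{cor}
Every complete type over $F$ extends to a complete type over $M$ which is invariant under the automorphisms that fix $F$ pointwise.
\end{cor}

\noindent
{\bf Proof.}
It is enough to treat a tuple $\bar{a}$ of distinct elements outside $F$.
For $a$ in $\bar{a}$ and $b \in M \sm F$, prescribe the only colour in $P^d_\kappa$, where $\kappa = (\tp(a/F), \tp(b/F))$.
This prescription is invariant, and it is finitely satisfiable because $\rho^d$ is a retraction.
\hfill $\square$

\section{Extension properties}\label{Extension properties}

\noindent
We now drop the standing assumption that $\mcM$ is order-free.
A {\em cycle of length $m \geq 2$} in a hypergraph consists of distinct vertices $v_i$ and distinct edges $E_i$, for $i \in \mathbb{Z}/m\mathbb{Z}$,
with $v_i, v_{i+1} \in E_i$.

\begin{defin}\label{definition of extension problem}
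An {\em extension problem over $F$} consists of a finite hypergraph, pairwise disjoint tuples of variables $\bar{x}_v$ (possibly empty) for its vertices,
and complete types over $F$ as follows.
Each vertex $v$ has a type $p_v(\bar{x}_v)$. Each edge $E$ has a type $p_E((\bar{x}_v)_{v \in E})$, which extends $p_v$ for all $v \in E$.
All these types say that their variables are distinct and lie outside $F$.
A {\em solution} is an injective assignment of elements of $M \sm F$ to the variables which realizes all the types.
\end{defin}

\begin{theor}\label{extension theorem}
Suppose that there is a dismantling over the finite set $F$ of length $d \geq 1$, and let $n = 2d+2$.
Then every extension problem over $F$ whose hypergraph has no cycle of length less than $n$ has a solution.
\end{theor}

\noindent
{\bf Proof.}
Let $\rho^0, \ldots, \rho^d$ be the dismantling.
Suppose first that the hypergraph is the graph cycle on $0, 1, \ldots, 2d+1$.
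Let $\bar{a}_0\bar{a}_1$ realize $p_{\{0,1\}}$. Viewing tuples as sets, $(\bar{a}_1, \bar{a}_0)$ is a $\rho^0$-cut.

Assume that $t < d$, that disjoint tuples $\bar{a}_0, \ldots, \bar{a}_{t+1}$ realize the types along the path $0, \ldots, t+1$,
and that $(\bar{a}_{t+1}, \bar{a}_0)$ is a $\rho^t$-cut.
Choose $\bar{b}$, disjoint from $\bar{a}_0$, such that $\bar{a}_{t+1}\bar{b}$ realizes $p_{\{t+1,t+2\}}$.
Apply $\rho^t$ to the cut $(\bar{a}_{t+1}\bar{b}, \bar{a}_0)$. Then apply the row map which leads to $\rho^{t+1}$, but only to the rows of the elements of $\bar{b}$.
The only colours that change are between $\bar{b}$ and $\bar{a}_0$.
So we get $\bar{a}_{t+2}$ such that $\bar{a}_{t+1}\bar{a}_{t+2}$ realizes $p_{\{t+1,t+2\}}$ and $(\bar{a}_{t+2}, \bar{a}_0)$ is a $\rho^{t+1}$-cut.
By Fact~\ref{disjointness} we can take it disjoint from the earlier tuples.

In this way we realize the path $0, 1, \ldots, d+1$ so that the tuples at $d+1$ and $0$ form a $\rho^d$-cut.
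We do the same for the path $0, 2d+1, 2d, \ldots, d+1$.
In a $\rho^d$-cut the colours across the cut are determined by the kinds.
So the two realizations give the same type over $F$ to $\bar{x}_0\bar{x}_{d+1}$.
By homogeneity and Fact~\ref{disjointness} we can make them agree on these variables and be otherwise disjoint. This is a solution.

For a general hypergraph $H$ we use induction on $\sum_v \max(\deg(v) - 1, 0)$, where $\deg(v)$ is the number of edges containing $v$.
If the sum is $0$, the edges are disjoint and Fact~\ref{disjointness} gives a solution.
Otherwise let $v$ belong to at least two edges, one of which is $E$.
Form $H'$ by replacing $v$, in $E$ only, by a new vertex $v'$ with a copy of the type $p_v$.
This creates no cycles, so by induction the problem for $H'$ has a solution.

A shortest path in $H'$ from $v$ to $E \sm \{v\}$ forms a cycle of $H$ together with $E$.
So every vertex of $E \sm \{v\}$ is at distance at least $n-1$ from $v$ in $H'$, and the same is then true of $v'$.
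For $i \leq n-2$, let $S_i$ be the set of vertices at distance $i$ from $v$ in $H'$. Let $S_{n-1}$ consist of the remaining vertices of $H$.
Then $E \subseteq S_{n-1} \cup S_0$, and every other edge of $H$ lies in $S_i \cup S_{i+1}$ for some $i \leq n-2$.

Consider the problem on a cycle of length $n$ whose $i$th tuple collects the variables of $S_i$.
For $i \leq n-2$, give $S_i \cup S_{i+1}$ the type that it has in the solution for $H'$.
Give $S_{n-1} \cup \{v\}$ the type that $S_{n-1} \cup \{v'\}$ has in that solution.
These types agree on shared variables, since $v$ and $v'$ have the same type.
By the first part of the proof this problem has a solution, and that is a solution for $H$.
\hfill $\square$

\begin{theor}\label{main theorem}
If $\mcM$ is binary, homogeneous and hereditarily primitive, then conditions {\rm (a)--(f)} of the introduction are equivalent.
\end{theor}

\noindent
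{\bf Proof.}
(a) implies (b). In a nonempty $F$-definable strict partial order on an orbit over $F$, every element has a larger one, so there is an infinite chain.

That (b) implies (c) is Theorem~\ref{dismantling theorem}, and that (c) implies (d) is Theorem~\ref{extension theorem}.

(d) implies (e). Suppose that $\varphi(\bar{a}_i, \bar{a}_j)$ holds for all $i < j < \omega$ in some model of $Th(\mcM)$.
We may assume that the sequence is indiscernible over the parameters of $\varphi$, and that these parameters, $\bar{a}_0$ and $\bar{a}_1$ lie in $M$.
Let $F$ consist of the parameters and of the entries which are constant along the sequence.
Let $\bar{b}_i$ list the other entries of $\bar{a}_i$ without repetition, in the same way for all $i$.
By indiscernibility, $\bar{b}_0$, $\bar{b}_1$ and $F$ are pairwise disjoint and $\bar{b}_0 \equiv_F \bar{b}_1$.
Put the type $\tp(\bar{b}_0, \bar{b}_1/F)$ on each pair $(i, i+1)$ of a cycle of length $n$.
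A solution gives a closed $\varphi$-walk of length $n$. So $\varphi$ does not witness $\SOP_n$.

(e) implies (a), since the strict order property implies $\SOP_n$.

(d) implies (f). Let $F$ be the set of parameters of $\varphi$ and let $S$ be the set of types over $F$ of elements of $M \sm F$.
For $p \in S$ choose a realization $a_p$, and a finite $B_p \subseteq M \sm F$ containing $a_p$,
such that $F \cup B_p$ contains a solution of $\varphi(a_p, \bar{y})$.
Consider the free group on generators $g_{p,b}$, where $p \in S$ and $b \in B_p \sm \{a_p\}$.
It is residually finite, so it has a finite quotient $G$ in which no nonempty reduced word of length less than $2n$ is trivial.
Put $g_{p,a_p} = 1$.

Let $H$ have vertex set $S \times G$, where $(p,h)$ has one variable and the type $p$. Its edges are the sets
\[
E_{p,h} = \{ (\tp(b/F), \, h g_{p,b}) : b \in B_p \}, \qquad (p,h) \in S \times G,
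\]
and $E_{p,h}$ has the type of $B_p$ over $F$.
Projection to $G$ maps $E_{p,h}$ bijectively onto a star with centre $h$ in the Cayley graph, and different stars have no common edge.
A cycle of length $m$ in $H$ thus gives a nonempty closed walk of length at most $2m$ in the Cayley graph which repeats no edge.
Hence $m \geq n$.

Finally choose a finite $B \subseteq M \sm F$ such that $F \cup B$ contains a solution of $\varphi(a, \bar{y})$ for each $a \in F$.
Take $|B| + 1$ disjoint copies of $H$. If $B \neq \es$, add an edge with the type of $B$ over $F$, whose vertices lie in different copies.
This creates no cycles, so by (d) there is a solution. Together with $F$ it forms a finite substructure that satisfies $\forall x \exists \bar{y} \varphi$.

(f) implies (b). Suppose that $<$ is a nonempty $F$-definable strict partial order on an orbit $O$ over $F$.
Both $O$ and $<$ have quantifier-free definitions. Fix $a \in O$.
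The sentence which says that $a \in O$ and that every element of $O$ has a larger one in $O$ has the form required in (f).
It is true in $\mcM$ and false in every finite substructure.
\hfill $\square$

\begin{rem}
For an arbitrary binary homogeneous structure, (d) already implies hereditary primitivity.
Hypergraphs without edges show that orbits are infinite.
A nontrivial equivalence relation on an orbit gives an unsolvable problem on any cycle: require equivalence along all edges but one, and inequivalence along the last.
So, among all binary homogeneous structures, (d) holds exactly for the hereditarily primitive ones without the strict order property.
\end{rem}

\section{Examples}\label{Examples}

\subsection{Free amalgamation}

Suppose that the finite substructures of a binary homogeneous $\mcM$ have free amalgamation.
Then $\mcM$ has trivial algebraic closure and weak elimination of imaginaries \cite{Con-free}, so it is hereditarily primitive by Remark~\ref{remark on imaginaries}.
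Removing all relations between two elements is always realizable, as the result is a free amalgam over the other elements.
This gives a dismantling of length $1$ over every finite set.
Theorem~\ref{extension theorem} then holds with $n = 4$, in agreement with the known fact that these structures do not have $\SOP_4$.
The generic triangle-free graph shows that $4$ cannot be replaced by $3$.

\subsection{Metric spaces}

For $\delta \geq 3$, let $\mcU_\delta$ be the Fra\"{i}ss\'{e} limit of the finite metric spaces with distances in $\{0, 1, \ldots, \delta\}$.
Its colours are the distances $1, \ldots, \delta$.
An orbit $O(a/F)$ is the generic space with distances up to $m$, where $m$ is the least of $\delta$ and twice the distance from $a$ to $F$.
Its $F$-definable binary relations are unions of distances. They are symmetric, so $\mcU_\delta$ is order-free.
An equivalence relation which contains a distance $k > 0$ contains the distance $1$, because of the triangle with sides $k, k, 1$, and therefore contains all distances.
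So $\mcU_\delta$ is hereditarily primitive.

Over $\es$, one can dismantle by letting $\rho^t$ move each distance to the nearest point of the interval $[1+t, \delta - t]$.
When $\delta$ is even, a last step replaces $\delta/2$ by $\delta/2 + 1$.
On the other hand, a cycle with $\delta - 1$ edges of length $1$ and one edge of length $\delta$ has no solution.
So the number $n$ in (d) must grow at least linearly with $q$.
The same is true in (e), since $\mcU_\delta$ has $\SOP_\delta$ \cite{Con-metric}.

The Urysohn space with distances in $\mathbb{Q} \cap [0,1]$ needs an infinite binary vocabulary.
Its theory has $\SOP_m$ for every $m$, but not the strict order property \cite{CW, Con-metric}.
Hence the finiteness of the vocabulary cannot be dropped.

\end{document}
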